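\documentclass[11pt,oneside,reqno]{amsart}
\usepackage{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\rbb}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\f}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\domain}{\mathcal{O}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Gcal}{\mathcal{G}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\Rcal}{\mathcal{R}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\Tcal}{\mathcal{T}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\y}{\mathsf{y}}
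\newcommand{\bb}{\mathfrak{b}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Law}{Law}
\DeclareMathOperator{\sgn}{sgn}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[The Coleman--Gurtin equation with degenerate noise and long memory]{Unique ergodicity and optimal mixing rates for the stochastic Coleman--Gurtin equation with degenerate noise and long memory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the Coleman--Gurtin heat equation on a bounded domain of any dimension, with a polynomial potential of any odd degree $p\ge3$, driven by finitely many Brownian motions. Uniqueness of its statistically steady state was known when the memory kernel decays exponentially and the noise acts directly on every unstable mode. We remove both restrictions. The noise profiles need only separate almost all points of the domain up to sign. This condition is independent of the parameters, and a single profile can satisfy it. The kernel may decay like $t^{-\alpha}$ for any $\alpha>3/2$. We prove that there is exactly one steady state, that solutions approach it at the rate $t^{1-\alpha}$, that this rate is optimal, and that stationary correlations are $O(t^{-\alpha})$. Exponential kernels give exponential rates. The proof combines a H\"ormander theorem that controls the solution together with its memory, a Lyapunov function adapted to slowly decaying kernels, and a renewal inequality for variances that takes the place of a spectral gap.
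\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Fix $d\ge1$ and a bounded, connected open set $\domain\subset\rbb^d$ with smooth boundary. This article concerns the long-time statistics of the stochastic Coleman--Gurtin equation
\begin{equation}\label{eqn:CG}
\begin{aligned}
&\dd u(t)=\Big[\kappa\Delta u(t)+(1-\kappa)\int_0^\infty K(s)\Delta u(t-s)\,\dd s+\f(u(t))\Big]\dd t+\sum_{j=1}^m g_j\,\dd w_j(t),\\
&u(t)|_{\partial\domain}=0,\qquad u|_{(-\infty,0]}=u_0.
\end{aligned}
\end{equation}
Here $u$ is the temperature of a material whose heat flux depends on past temperature gradients \cite{CG}. The kernel $K$ weighs the past, $\kappa\in(0,1)$ is the instantaneous conductivity, $\f$ is a dissipative polynomial, and $w_1,\dots,w_m$ are independent Brownian motions acting through the profiles $g_1,\dots,g_m$.

For exponentially decaying kernels, Glatt-Holtz, Martinez and Nguyen \cite{GMN} proved that \eqref{eqn:CG} has statistically steady states however few directions are forced, and they studied the regularity of these states. In \cite{GMNshort} they obtained uniqueness and exponential mixing when the noise acts directly on all potentially unstable modes. The number of such modes tends to infinity with $\sup\f'/\kappa$. Two questions remain. Is the steady state unique when the noise reaches the unstable modes only through the nonlinearity? And what happens when the memory fades like a power of time? We answer the two questions together, for all kernels decaying like $t^{-\alpha}$ with $\alpha>3/2$ or faster.

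\subsection{Overview of the main results}

We use a geometric condition on the noise. Say that $g=(g_1,\dots,g_m)$ is \emph{separating} if, after removal of a null set from $\domain$, it does not vanish and $g(x)\ne\pm g(x')$ for $x\neq x'$. This condition does not involve $\kappa$, $K$ or $\f$. It holds for $d+1$ explicit smooth profiles, for the first $N$ Dirichlet eigenfunctions with $N$ depending only on $\domain$, and for one generic H\"older continuous profile.

\begin{theorem}\label{thm:informal}
Let $\f$ be a polynomial of odd degree at least three with negative leading coefficient. Let $g$ be separating, H\"older continuous with exponent larger than $2/3$, and zero on $\partial\domain$. Let $K\ge0$ be convex and $C^2$, with $K(t)=O(t^{-\alpha})$ for some $\alpha>3/2$. Then the following hold.
\begin{enumerate}[1.]
\item Equation \eqref{eqn:CG} has exactly one stationary solution in law.
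\item For every bounded history, the law of $u(t)$ converges to the steady state at the rate $t^{1-\alpha}$, in the Wasserstein distance of the uniform norm. Stationary correlations are $O(t^{-\alpha})$.
\item If $K(t)\asymp t^{-\alpha}$, then the rate $t^{1-\alpha}$ is optimal. If $K$ decays exponentially, then the convergence is exponential.
\end{enumerate}
\end{theorem}

The precise statements are Theorems \ref{thm:unique}, \ref{thm:mixing} and \ref{thm:optimal}, which also allow kernels that change sign. Corollary \ref{cor:GMN} gives uniqueness of the invariant measure constructed in \cite{GMN}, in the phase space used there. The Allen--Cahn potential $\f(z)=z-z^3$ is covered for every $\kappa$ and every $d$. We do not know whether uniqueness persists for $1<\alpha\le3/2$.

\subsection{Related literature and methodology of proofs}

Without memory, unique ergodicity of parabolic equations with highly degenerate white noise is due to Hairer and Mattingly \cite{HM06,HM11}; see also \cite{BM07}, and \cite{LXZ} for localized noise. For scalar reaction--diffusion equations one can use the comparison principle instead \cite{BS}, but it fails for \eqref{eqn:CG}. Kuksin, Nersesyan and Shirikyan \cite{KNS} showed, for bounded noise, that approximate controllability of the linearized equation can replace quantitative bounds on the Malliavin matrix. Liu and Lu \cite{LL} and Liu, Lu and Shi \cite{LLS} recently gave criteria of this kind for white noise. All these criteria need the dynamics to be a strict contraction up to a compact term. Power-law memory does not have this structure: in our formulation the non-compact part is a shift, all of whose powers have norm one.

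For equations with memory, the uniqueness results \cite{BM05,BDT,GMNshort,Ng} use a monotone nonlinearity or noise in all unstable directions. Hamaguchi \cite{Ham} treats finite-dimensional Volterra equations with elliptic noise and exponential kernels. Slower kernels are handled under smallness conditions in \cite{BBCF,DW}, and for the generalized Langevin equation in \cite{GHMN,HMN}. The closest analogues of our rates concern chains of infinite order on a discrete alphabet, where the variation corresponds to $\int_t^\infty K$. Johansson and \"Oberg \cite{JO} proved uniqueness under square-summable variations, which is our condition $\alpha>3/2$, and Berger, Hoffman and Sidoravicius \cite{BHS} showed that the exponent two cannot be increased in that setting. Convergence rates were found in \cite{BFG} for summable variations and in \cite{GT} beyond. These arguments compare transition probabilities in total variation, and no such comparison is at our disposal. To our knowledge, no ergodic theorem was available for \eqref{eqn:CG} with a non-monotone potential and either hypoelliptic noise or a power-law kernel.

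The proof has four ingredients.

First, a change of variables in the manner of MacCamy \cite{Mac} turns \eqref{eqn:CG} into a heat equation with lower-order memory. We cut time into unit blocks. The state of the system is the sequence of inputs that the past sends to the future blocks, and it lies in $\ell^2$ because $\alpha>3/2$.

Second, we bound solutions in the uniform norm by applying the maximum principle to a weighted time integral of $u^{p+1}$, where $p=\deg\f$. From this we build a convex Lyapunov function that evolves like the workload of a queue. Its excursions have exponential tails although the past is forgotten slowly. Its zero set resembles the sets of good pasts in \cite{EMS}.

Third, we show that within one block the noise controls both the terminal value of the solution and everything that the block contributes to the memory. This matters because hypoelliptic controls produce large excursions, which a long memory would otherwise record. For the linearized equation we use the true roughness of Brownian paths \cite{FS}, in the spirit of \cite{BM07}. For the nonlinear equation we use the saturation method of \cite{AS,GHM}. The passage from dense range to finitely many controls is the compactness idea of \cite{KNS,LL,LLS}. These three ingredients give uniqueness, without a rate.

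Fourth, we bound the gradient of the semigroup by the variance that an observable accumulates in windows of $T$ blocks, and we bound that variance by the gradient. This closes into a renewal inequality with a kernel of size $o(1)+O(T^{3/2-\alpha})$. Taking $T$ large turns qualitative convergence into the optimal rate. This step is inspired by finite-size criteria for spin systems \cite{DS,LY}.

\subsection{Organization of the paper}

Section \ref{sec:results} contains the assumptions and the main theorems. In Section \ref{sec:apriori} we set up the Markov chain and its Lyapunov function. Section \ref{sec:control} treats controllability on one block. Uniqueness is proved in Section \ref{sec:unique} and the rates in Section \ref{sec:rates}. Appendix \ref{sec:well-posed} deals with well-posedness, and Appendix \ref{sec:aux} contains auxiliary lemmas and the examples of separating noise.

\section{Assumptions and statements of main results}\label{sec:results}

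\subsection{Functional setting}

Let $E$ be the space of continuous functions on $\overline\domain$ that vanish on $\partial\domain$. For functions on $\domain$, $\|\cdot\|$ is the $L^\infty$ norm, and $\la\cdot,\cdot\ra$ is the usual pairing of functions or measures. We also write $\|\cdot\|$ for the norms of other Banach spaces. Fix $\gamma\in(2/3,1)$ and let $C_0^\gamma=C^\gamma(\overline\domain)\cap E$, which is an algebra. The Dirichlet eigenfunctions and eigenvalues of $-\Delta$ are $e_n$ and $\lambda_n$, with $e_1>0$.

Let $H_t=e^{\kappa t\Delta}$ be the Dirichlet heat semigroup, and let $\Tcal F(t)=\int_0^tH_{t-s}F(s)\,\dd s$. We use the following standard facts \cite{Lun}. The semigroup is strongly continuous on $E$ and contracts $L^\infty$. For $t>0$ it maps $L^\infty$ compactly into $E$ and maps $E^*$ into $L^1$, and in both cases $\|H_t\|+t\|\partial_tH_t\|\le Ce^{-ct}$. Moreover,
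\begin{equation}\label{ineq:heat}
\|\partial_t^iH_t\psi\|\le C(\psi)\,t^{\gamma/2-i}e^{-ct},\qquad \psi\in C^\gamma_0,\quad i=1,2.
\end{equation}
The operator $\Tcal$ maps $L^\infty((0,1)\times\domain)$ boundedly into $C^{2/3}([0,1];E)$ and compactly into $C([0,1];E)$. Both $\Tcal$ and $H_t$, $t>0$, send weak-$*$ convergent sequences to uniformly convergent ones.

A \emph{history} is a continuous function $u_0:(-\infty,0]\to E$ such that
\[
|u_0|_*:=\|u_0(0)\|+\sup_{T\ge1}\frac1T\int_{-T}^0\|u_0(s)\|\,\dd s<\infty.
\]
For $\zeta\in\rbb^m$ we write $Q\zeta=\sum_j\zeta_jg_j$, and $w=(w_1,\dots,w_m)$.

\subsection{Well-posedness}

The following assumptions are in force throughout.

\subsection*{(K1)} $K\in C^2([0,\infty))$, and for some $\alpha>3/2$ and $\delta\ge0$,
\[
|K(t)|+|K'(t)|+\int_t^{t+1}|K''(s)|\,\dd s\le C(1+t)^{-\alpha}e^{-\delta t},\qquad t\ge0.
\]

\subsection*{(K2)} $\kappa+(1-\kappa)\int_0^\infty K(s)\cos(\tau s)\,\dd s>0$ for all $\tau\in\rbb$.

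\subsection*{(P)} $\f$ is a polynomial with leading term $-a_0z^p$, where $a_0>0$ and $p\ge3$ is odd. We set $a_\f=\max\{0,\sup\f'\}$.

\subsection*{(Q)} $g_1,\dots,g_m\in C_0^\gamma$. There is a set $\domain_0\subset\domain$ of full measure such that $g(x)\ne0$ and $g(x)\ne\pm g(x')$ for all distinct $x,x'\in\domain_0$.

\begin{remark}\label{rem:examples}
Every convex $C^2$ kernel with $0\le K(t)\le C(1+t)^{-\alpha}e^{-\delta t}$ satisfies (K1) and (K2). Indeed, $\int_t^{t+1}K''\le|K'(t)|\le K(t-1)$ for $t\ge1$, and the cosine transform of such a kernel is nonnegative. This includes all kernels of \cite{GMN}. Condition (K2) also holds when $(1-\kappa)\|K\|_{L^1}<\kappa$, so negative kernels like those of \cite{BDT,Ng} are allowed. Examples for (Q) are given in Lemma \ref{lem:examples}.
\end{remark}

\begin{definition}\label{def:solution}
A solution with history $u_0$ is a function $u\in C(\rbb;E)$, equal to $u_0$ on $(-\infty,0]$, such that for all $n\ge1$ and $0\le t_0\le t_1$,
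\begin{equation}\label{eqn:weak}
\begin{aligned}
\la u(t_1)-u(t_0),e_n\ra={}&-\lambda_n\int_{t_0}^{t_1}\Big\la\kappa u(t)+(1-\kappa)\int_0^\infty K(s)u(t-s)\,\dd s,e_n\Big\ra\dd t\\
&+\int_{t_0}^{t_1}\la\f(u(t)),e_n\ra\,\dd t+\la Q(w(t_1)-w(t_0)),e_n\ra.
\end{aligned}
\end{equation}
\end{definition}

\begin{theorem}\label{thm:well-posed}
For every history $u_0$ and every continuous path $w$ with $w(0)=0$ there is a unique solution $u(\cdot\,;u_0)$. Its value at time $t$ is a continuous function of $w|_{[0,t]}$.
\end{theorem}

The proof is in Appendix \ref{sec:well-posed}.

\subsection{Uniqueness of statistically steady states}

A \emph{stationary solution} is an adapted process $u$ with paths in $C(\rbb;E)$, on a filtered space carrying a two-sided Brownian motion $w$, such that \eqref{eqn:weak} holds for all real $t_0\le t_1$, the law of $u$ is invariant under time shifts, and $\E\|u(0)\|<\infty$. As usual, the increments of $w$ after time $t$ are independent of $\Fcal_t$.

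\begin{theorem}\label{thm:unique}
Equation \eqref{eqn:CG} has a stationary solution, and any two stationary solutions have the same law. The law $\nu$ of $u(0)$ has finite moments of all orders in $E$.
\end{theorem}

In \cite{GMN}, $K(t)=\int_t^\infty\mu$, where $\mu\in C^1$ is positive and $\mu'+\delta_0\mu\le0$ for some $\delta_0>0$. The equation is studied there as a Markov process $U=(u,\eta)$ on $\mathcal H^0_\mu=L^2(\domain)\times L^2_\mu(\rbb^+;H_0^1(\domain))$, with $\eta(t,s)=\int_0^su(t-s')\,\dd s'$. When $\f(0)=0$ and $g_j\in H^1_0(\domain)$, this process is well posed, it has an invariant probability measure, and all such measures have finite second moments \cite[Theorems 2.3 and 2.4]{GMN}.

\begin{corollary}\label{cor:GMN}
In this setting, under \textup{(P)} and \textup{(Q)}, there is exactly one invariant probability measure on $\mathcal H^0_\mu$.
\end{corollary}

\subsection{Mixing rates}

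Let $\Ccal$ be the class of $C^1$ functions $F:E\to\rbb$ with $\|DF(u)\|\le(1+\|u\|)^p$, and let $\W_1$ be the Wasserstein distance of the norm of $E$.

\begin{theorem}\label{thm:mixing}
There is a constant $c\ge0$, positive if $\delta>0$, with the following property. For every $M>0$ there is $C(M)$ such that, for $|u_0|_*\le M$, $F\in\Ccal$ and $t\ge0$,
\begin{equation}\label{ineq:mixing}
\Big|\E F(u(t;u_0))-\int F\,\dd\nu\Big|+\W_1\big(\Law u(t;u_0),\nu\big)\le C(M)(1+t)^{1-\alpha}e^{-ct}.
\end{equation}
Furthermore, the stationary solution satisfies
\begin{equation}\label{ineq:cov}
\big|\Cov\big(G(u(0)),F(u(t))\big)\big|\le C(1+t)^{-\alpha}e^{-ct},\qquad F,G\in\Ccal,\quad t\ge0.
\end{equation}
\end{theorem}

Thus correlations are integrable even when the rate in \eqref{ineq:mixing} is not. That rate cannot be improved.

\begin{theorem}\label{thm:optimal}
Suppose that $\liminf_{t\to\infty}t^{\alpha-1}|\int_t^\infty K|>0$. Then for every $M>0$,
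\[
\liminf_{t\to\infty}\ t^{\alpha-1}\sup_{|u_0|_*\le M}\W_1\big(\Law u(t;u_0),\nu\big)>0.
\]
\end{theorem}

\section{Markovian formulation and a priori estimates}\label{sec:apriori}

The letters $c,C$ stand for positive constants whose values may vary. The symbol $*$ denotes convolution over $[0,t]$ for functions, and over $\{0,\dots,n\}$ for sequences. We set
\[
\rho_j=(1+j)^{-\alpha},\qquad \varrho_j=\rho_je^{-\delta j},\qquad \bar\rho_j=\sum_{i\ge j}\rho_i\asymp(1+j)^{1-\alpha}.
\]
Note that $\varrho*\varrho\le C\varrho$, $\rho*\bar\rho\le C\bar\rho$ and $\bar\rho\in\ell^2$.

\subsection{The chain of inputs}

Let $k=(1-\kappa)K/\kappa$, and let $r$ solve $r+k*r=k$, so that $\psi\mapsto\psi-r*\psi$ inverts $\psi\mapsto\psi+k*\psi$. By Lemma \ref{lem:resolvent}, after decreasing $\delta$ if it is positive, $r$ satisfies the bound in (K1), and
\begin{equation}\label{ineq:coercive}
\int_0^T\psi\,(\psi-r*\psi)\,\dd t\ge c_0\int_0^T\psi^2\,\dd t,\qquad T>0,\quad\psi\in L^2(0,T).
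\end{equation}
Given a history, put $\phi(t)=\int_{-\infty}^0k(t-s)u_0(s)\,\dd s$, $f=\phi-r*\phi$ and $v_0=u_0(0)+f(0)$. For $t\ge0$ define
\begin{equation}\label{form:v}
v=u+k*u+\phi,\qquad\text{so that}\qquad u=v-r*v-f.
\end{equation}
Equation \eqref{eqn:CG} reads $\dd u=(\kappa\Delta v+\f(u))\,\dd t+Q\,\dd w$. By variation of constants in each mode, \eqref{eqn:weak} is equivalent to
\begin{equation}\label{eqn:v}
v(t)=H_tv_0+\Gamma_w(t)+\Tcal\big[\f(v-r*v-f)+(r*v)'+f'\big](t).
\end{equation}
Here $(r*v)'=r(0)v+r'*v$, and
\[
\Gamma_w(t)=Qw(t)+\int_0^t(\partial_tH)_{t-s}\,Qw(s)\,\dd s
\]
is the stochastic convolution. By \eqref{ineq:heat} it is defined for every continuous path.

Let $\Omega$ be the space of continuous paths $[0,1]\to\rbb^m$ starting at $0$, with the Wiener measure, and let $\omega_{n+1}=w(n+\cdot)-w(n)\in\Omega$. Define
\[
\Y=E\times C^1([0,1];E),\qquad \X=E\times\{I\in C([0,1];E):I(0)=0\},\qquad \Pi v=\Big(v(1),\int_0^\cdot v\Big).
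\]
For an \emph{input} $\y=(v_0,f)\in\Y$ and $\omega\in\Omega$, let $v$ solve \eqref{eqn:v} on $[0,1]$, and call $\Phi(\y,\omega)=\Pi v\in\X$ the \emph{output}. Define $\Rcal_j:\X\to\Y$ by
\[
\Rcal_j(\psi,I)=\Big(\mathbf 1_{j=0}\,\psi,\ t\mapsto r(t+j)I(1)+\int_0^1r'(t+j+1-s)I(s)\,\dd s\Big).
\]
Then $\|\Rcal_j\|\le C_1\varrho_j$, and the second component of $\Rcal_j\Pi v$ is $\int_0^1r(t+j+1-s)v(s)\,\dd s$. On the separable Banach space $\Scal=\ell^2(\{0,1,\dots\};\Y)$ we define a Markov chain by $Y^0=y$ and
\begin{equation}\label{eqn:chain}
X_{n+1}=\Phi(Y^n_0,\omega_{n+1}),\qquad Y^{n+1}_j=Y^n_{j+1}+\Rcal_jX_{n+1}.
\end{equation}
Explicitly,
\begin{equation}\label{form:Y}
Y^n_j=y_{n+j}+\sum_{i=0}^{n-1}\Rcal_{i+j}X_{n-i}.
\end{equation}
Its transition operators are denoted by $P_n$ and its filtration by $\Fcal_n$.

Write $y_j=(v_j,f_j)$, and let $\Scal_0$ be the closed invariant subspace on which $v_j=0$ for $j\ge1$. For $y\in\Scal_0$, the solutions on successive blocks join up to the solution of \eqref{eqn:v} on $[0,\infty)$ with $f(j+\cdot)=f_j$ and $f'(j+\cdot)=f_j'$. We then have $X_n=(v(n),I_n)$ with $I_n(t)=\int_{n-1}^{n-1+t}v$. A history corresponds to a point $y\in\Scal_0$, and (K1) and an integration by parts give
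\begin{equation}\label{ineq:input}
\|y_j\|\le C|u_0|_*\,\bar\rho_j\,e^{-\delta j}.
\end{equation}

Bounded sets of inputs are not compact, so we embed them in a larger family. Let $\Pcal_M$ be the set of $\pi=(v_0,b_0,\dots,b_{p-1})$, with $v_0\in L^\infty(\domain)$ and $b_i\in L^\infty((0,1)\times\domain)$, such that $v_0$, all $b_i$, and $\partial_tb_i$ for $i\ge1$ are bounded by $M$. It is compact and metrizable in the weak-$*$ topology. With $\f_\pi(z)=-a_0z^p+\sum_{i<p}b_iz^i$, consider
\begin{equation}\label{eqn:pi}
v=Hv_0+\Gamma_\omega+\Tcal\big[\f_\pi(v-r*v)+(r*v)'\big]\quad\text{on }[0,1],
\end{equation}
and set $\Phi(\pi,\omega)=\Pi v$. The choice $\f_\pi(z)=\f(z-f)+f'$ maps each bounded subset of $\Y$ into some $\Pcal_M$. The linearization of the bracket in \eqref{eqn:pi} is
\[
\Bcal z=a\,(z-r*z)+(r*z)',\qquad a=\f_\pi'(v-r*v).
\]
For smooth $h\in\Omega$ we put $\Acal(\pi,\omega)h=\Pi z$, where $z=\Tcal[\Bcal z+Q\dot h]$. This is the derivative of $\Phi$ with respect to $\omega$ in the direction $h$. The next lemma is proved in Appendix \ref{sec:well-posed}.

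\begin{lemma}\label{lem:block}
\begin{enumerate}[1.,wide=0pt]
\item For $\pi\in\Pcal_M$ and $\omega\in\Omega$, \eqref{eqn:pi} has a unique bounded solution, and $\sup_t\|v(t)\|\le C(M)(1+\|\omega\|)$.
\item The map $(\y,\omega)\mapsto v$ is smooth from $\Y\times\Omega$ to $C([0,1];E)$, with derivatives bounded on bounded sets. The derivative $D_\y v$ is bounded on all of $\Y\times\Omega$. In particular $\|D_\y\Phi\|\le L$ for a constant $L$.
\item As $\y,\dot\y,\omega$ range over bounded sets, $D_\y\Phi(\y,\omega)\dot\y$ stays in a compact subset of $\X$.
\item For each smooth $h$, the maps $\Phi$ and $\Acal h$ are continuous from $\Pcal_M\times\Omega$ to $\X$.
\end{enumerate}
\end{lemma}

\subsection{Moment estimates}

For $\omega\in\Omega$ let
\[
\xi(\omega)=\inf\Big\{\int_0^1|\dot h|^2:\ h\in\Omega\cap H^1,\ \|\omega-h\|<1\Big\}.
\]
Borell's inequality \cite{Bor} states that adding the Cameron--Martin ball of radius $s$ to a set of Gaussian measure $\P(\mathsf N\le s_0)$, with $\mathsf N$ standard normal, gives a set of measure at least $\P(\mathsf N\le s_0+s)$. Applied to the unit ball of $\Omega$, it yields $\E e^{\xi/4}<\infty$. Fix $\beta\in(1,2\alpha-2)$.

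\begin{lemma}\label{lem:sup}
Let $y\in\Scal_0$, and let $v$ solve \eqref{eqn:v} with a bounded force $b$ added inside the bracket. For all $n\ge1$,
\[
\|v(n)\|^{p+1}+\|r*v(n)\|^{2p}+\|I_n\|^{2p}\le CB_n,
\]
where
\[
B_n=n^{-\beta}\|v_0\|^{p+1}+\sum_{j=0}^{n-1}(n-j)^{-\beta}\Big(1+\|f_j\|^{2p}+\sup_t\|b(t)\|^2+\xi(\omega_{j+1})\Big).
\]
\end{lemma}

\begin{proof}
Write $B=B_n\ge1$. On each block choose a nearly optimal $h$ in the definition of $\xi$. Since $H_t$ decays exponentially, $\Gamma_w=\Gamma+\Tcal[Q\dot h]$ with $\sup_t\|\Gamma(t)\|\le C$ and $\int_j^{j+1}|\dot h|^2\le\xi(\omega_{j+1})+1$. Set $\bar v=v-\Gamma$, $\bar u=\bar v-r*\bar v$ and $\tilde b=f'+b+Q\dot h$. Then
\[
\bar v=Hv_0+\Tcal F,\qquad F=\f(\bar u+\Gamma-r*\Gamma-f)+(r*v)'+\tilde b.
\]
Convolution with $r$ commutes with $\Tcal$, and $r*(Hv_0)=\Tcal[rv_0]$. Hence $\bar u$ is a bounded weak solution of
\begin{equation}\label{eqn:ubar}
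\partial_t\bar u-\kappa\Delta\bar u=F-r*F-rv_0,\qquad \bar u(0)=v_0.
\end{equation}

\emph{Step 1: an estimate in time at each point.} For $\eps\in(0,1)$ let $W(t)=(1+\eps(n-t))^{-\beta}$ and $|\psi|_W^2=\int_0^nW\psi^2\,\dd t$. For $s\le t$ we have $1\le W(t)/W(s)\le(1+\eps(t-s))^\beta$. As $\beta/2<\alpha-1$, convolution with $k$, $r$ or $r'$ is bounded for $|\cdot|_W$, uniformly in $n$. Applying \eqref{ineq:coercive} to $\sqrt W\psi$ and using Young's inequality, we get
\[
\int_0^nW\psi(\psi-r*\psi)\,\dd t\ge\Big(c_0-\int_0^\infty|r(s)|\big[(1+\eps s)^{\beta/2}-1\big]\dd s\Big)|\psi|^2_W\ge\frac{c_0}2|\psi|_W^2
\]
for small $\eps$, which we now fix. Note that $W\le C(n-j)^{-\beta}$ on $[j,j+1]$ and $\int_0^nW\le C$.

Since $v=\bar u+k*\bar u+\Gamma$, for every $\eta>0$ and almost every $x$ we have $|F+a_0\bar u^p|_W\le\eta|\bar u^p|_W+C(\eta)B^{1/2}$. Also $|rv_0|^2_W\le CW(0)\|v_0\|^2\le CB$. Taking $\psi=\bar u^p$ above and $\eta$ small, we obtain
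\begin{equation}\label{ineq:pointwise}
\int_0^nW\bar u^p(F-r*F-rv_0)\,\dd t\le-c|\bar u^p|_W^2+CB.
\end{equation}

\emph{Step 2: the maximum principle in space.} Let $N(x)=\frac1{p+1}\int_0^nW\bar u^{p+1}\dd t$, which lies in $H_0^1\cap L^\infty$. By H\"older's inequality, $N^{2p/(p+1)}\le C|\bar u^p|_W^2$. Test \eqref{eqn:ubar} with $W\bar u^p\chi$, where $0\le\chi\in H_0^1(\domain)\cap L^\infty$. Using $\bar u^{p-1}|\nabla\bar u|^2\ge0$, $W'\le\beta W$ and \eqref{ineq:pointwise}, we find
\[
\kappa\int_\domain\nabla N\cdot\nabla\chi\le\int_\domain\chi\big(CB+\beta N-cN^{2p/(p+1)}\big).
\]
The last factor is negative where $N>N_*:=C'B^{(p+1)/2p}$, if $C'$ is large. The choice $\chi=(N-N_*)^+$ gives $N\le N_*$. Therefore $|\bar u|_W+|v|_W\le CB^{1/2p}$ almost everywhere. By the Cauchy--Schwarz inequality in time,
\[
\|I_n\|+\sup_{n-1\le t\le n}\big(\|r*v(t)\|+\|r'*v(t)\|\big)\le CB^{1/2p}.
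\]

\emph{Step 3: the terminal value.} On $[n-1,n]$ we now have $F\sgn\bar v\le-\frac{a_0}2|\bar v|^p+\|\tilde b(t)\|$ wherever $|\bar v|\ge C'B^{1/2p}$, for a large $C'$. Let $\chi_1,\chi_2\ge0$ solve
\[
\chi_1'=-\tfrac{a_0}2\chi_1^p,\quad\chi_1(n-1)=\|\bar v(n-1)\|,\qquad \chi_2'=-\tfrac{a_0}2\chi_2^p+\|\tilde b\|,\quad\chi_2(n-1)=0.
\]
Lemma \ref{lem:comparison} gives $|\bar v|\le C'B^{1/2p}+\chi_1+\chi_2$. Here $\chi_1(n)\le C$ whatever the initial value, and $(\chi_2^{p+1})'\le C\|\tilde b\|^2$. Hence $\|v(n)\|^{p+1}\le CB$.
\end{proof}

We now define the Lyapunov function. It depends on a level $R\ge1$. For $y\in\Scal_0$, let $\Psi(y)\in[0,\infty]$ be the smallest $s\ge0$ such that
\[
\|v_0\|^{p+1}\le R+s\qquad\text{and}\qquad\|f_j\|^{2p}\le\bar\rho_j^{\,2p-1}(R\bar\rho_j+s\rho_j)\quad\text{for all }j\ge0.
\]
Set $\Psi=\infty$ outside $\Scal_0$, and $\Dcal=\{\Psi=0\}$. The function $\Psi$ is convex and lower semicontinuous, and
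\begin{equation}\label{ineq:Psi-controls}
\|y_j\|\le C(R+\Psi(y))\bar\rho_j,\qquad\|v_0\|^{p+1}+\sum_j\|f_j\|^{2p}\le C(R+\Psi(y)).
\end{equation}

\begin{lemma}\label{lem:Lyapunov}
There are constants $\theta_0>0$ and $C_0\ge1$ such that the following holds with $V=e^{\theta_0\Psi/8}$. For every $\eps\in(0,1/2)$, every sufficiently large $R$ and every $y$ with $\Psi(y)<\infty$,
\begin{gather}
\P_y(Y^n\notin\Dcal\text{ for all }n\in J)\le CV(y)\,\eps^{4|J|}\quad\text{for all finite sets }J,\label{ineq:bad}\\
\E_yV(Y^n)^8\le CV(y)^{8C_0},\qquad\E_y\big(\Psi(Y^n)+\|Y^n\|+\|X_{n+1}\|\big)^N\le C(N)V(y),\label{ineq:moments}
\end{gather}
for all $n,N\ge0$. The constants $C$ and $C(N)$ may depend on $R$.
\end{lemma}

\begin{proof}
Let $Z_0=R+\Psi(y)$ and $Z_n=\|v(n)\|^{p+1}+(C_1\|I_n\|)^{2p}$ for $n\ge1$. The second component of $Y^1_j$ has norm at most $\|f_{j+1}\|+C_1\rho_j\|I_1\|$. By Jensen's inequality with the weights $\bar\rho_{j+1}$ and $\rho_j$, whose sum is $\bar\rho_j$, the $2p$-th power of this quantity is at most
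\[
\bar\rho_j^{\,2p-1}\big(R\bar\rho_{j+1}+\Psi(y)\rho_{j+1}+Z_1\rho_j\big)\le\bar\rho_j^{\,2p-1}\big(R\bar\rho_j+(\Psi(y)+Z_1-R)\rho_j\big).
\]
Thus $\Psi(Y^1)\le(\Psi(y)+Z_1-R)^+$, and by iteration
\begin{equation}\label{ineq:queue}
\Psi(Y^n)\le\max_{0\le l\le n}\Big(\sum_{i=l}^n(Z_i-R)\Big)^+.
\end{equation}

Let $I$ be a finite set of times. By Lemma \ref{lem:sup} and \eqref{ineq:Psi-controls},
\[
\sum_{n\in I}Z_n\le C(|I|+R+\Psi(y))+\sum_jc_j\xi(\omega_j),
\]
with deterministic coefficients $0\le c_j\le C$ such that $\sum_jc_j\le C|I|$. The variables $\xi(\omega_j)$ are independent and have an exponential moment. So there are $\theta_0>0$ and $C_0\ge1$, independent of $R$, with
\begin{equation}\label{ineq:expZ}
\E_y\exp\Big(\theta\sum_{n\in I}Z_n\Big)\le\exp\big(C_0\theta(|I|+R+\Psi(y))\big),\qquad0\le\theta\le\theta_0.
\end{equation}
For $R>C_0$, \eqref{ineq:queue} and \eqref{ineq:expZ} give $\E_ye^{\theta\Psi(Y^n)}\le C(\theta)e^{C_0\theta\Psi(y)}$. The values $\theta=\theta_0$ and $\theta=\theta_0/(8C_0)$, together with \eqref{ineq:Psi-controls} and \eqref{ineq:expZ}, yield \eqref{ineq:moments}.

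Suppose that $Y^n\notin\Dcal$ for all $n\in J$. By \eqref{ineq:queue}, the largest element of $J$ is the right endpoint of an interval on which the average of $Z$ exceeds $R$. Repeat with the largest element of $J$ not yet covered, and so on. This produces a union $I\supset J$ of disjoint intervals with $\sum_IZ_n>R|I|$. The set $I$ is determined by the successive lengths of the intervals, so at most $2^N$ such sets have $N$ elements. With $\theta=\theta_0/(8C_0)$ in \eqref{ineq:expZ}, the probability in \eqref{ineq:bad} is at most $CV(y)\sum_{N\ge|J|}(2e^{\theta(C_0-R)})^N$. It remains to take $R$ so large that $2e^{\theta(C_0-R)}\le\eps^4$.
\end{proof}

\section{Hypoellipticity and controllability}\label{sec:control}

Let $\Gcal\subset C_0^\gamma$ be the span of the monomials in $g_1,\dots,g_m$ whose degree is $1$ modulo $p-1$, and let $\overline\Gcal$ be its closure in $E$. Assumption (Q) enters through Lemma \ref{lem:density}: every element of $E$ is the almost everywhere limit of a bounded sequence in $\overline\Gcal$.

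Let $\Omega_0$ be the set of $1/3$-H\"older paths such that, for almost every $t\in(0,1)$, the sequence $\sqrt n\,(\omega(t+1/n)-\omega(t))$ is dense in $\rbb^m$. For fixed $t$, Blumenthal's zero--one law shows that this sequence almost surely visits any given ball infinitely often. By Fubini's theorem, $\P(\Omega_0)=1$.

\begin{lemma}\label{lem:Hormander}
For every $\pi\in\Pcal_M$ and $\omega\in\Omega_0$, the range of $\Acal(\pi,\omega)$ is dense in $\X$.
\end{lemma}

\begin{proof}
\emph{Step 1: the adjoint equation.} Let $\Lambda\in\X^*$ annihilate the range. It is given by finite measures $\Lambda_1$ on $\domain$ and $\Lambda_2$ on $(0,1]\times\domain$. With $\ell(t)=\Lambda_2((t,1]\times\cdot)$,
\[
\Lambda\Pi z=\la\Lambda_1,z(1)\ra+\int_0^1\la\ell(t),z(t)\ra\,\dd t.
\]
The $E^*$-valued function $\ell$ is right-continuous and of bounded variation. Picard iteration gives a bounded continuous solution $q:[0,1)\to L^1(\domain)$ of
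\begin{equation}\label{eqn:adjoint}
q(t)=H_{1-t}\Lambda_1+\int_t^1H_{s-t}(\ell+\Bcal^*q)(s)\,\dd s,
\end{equation}
where
\[
\Bcal^*q(t)=(a(t)+r(0))q(t)+\int_t^1\big(r'(s-t)-r(s-t)a(s)\big)q(s)\,\dd s.
\]
Since $\|\partial_tH_t\|\le C/t$, the function $q$ is locally $2/3$-H\"older. Fubini's theorem shows that
\begin{equation}\label{eqn:duality}
\Lambda\Pi z=\int_0^1\la q,F\ra\,\dd t\qquad\text{whenever $F$ is bounded and }z=\Tcal[\Bcal z+F].
\end{equation}
Taking $F=Q\dot h$, we get $\la q(t),g_j\ra=0$ for all $t<1$ and all $j$.

\emph{Step 2: roughness.} Call a function on $(0,1)$ \emph{regular} if, for almost every $t$, its increment over $[t,t+\sigma]$ is $O(\sigma^{2/3})$ as $\sigma\downarrow0$. Functions of bounded variation are regular. Put $u=v-r*v$ and $\f_l=\f_\pi^{(l)}(u)$, so that $\f_1=a$ and $\f_p=-p!\,a_0$. By \eqref{eqn:pi} and Lemma \ref{lem:gain}, applied to $\Gamma_\omega-Q\omega$, the function $u-Q\omega$ is locally $2/3$-H\"older on $(0,1)$ with values in $E$. The coefficients $b_1,\dots,b_{p-1}$ are Lipschitz in time. Taylor's formula therefore gives, in $L^\infty$ and locally uniformly in $t$,
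\[
\f_l(t+\sigma)-\f_l(t)=\f_{l+1}(t)\,Q\big(\omega(t+\sigma)-\omega(t)\big)+O(\sigma^{2/3}),\qquad l\ge1.
\]
Suppose that $\chi\in L^\infty(\domain)$ and that $\la q,\f_l\chi\ra$ is regular. Then for almost every $t$,
\[
\big\la q(t),\f_{l+1}(t)\,\chi\,Q(\omega(t+\sigma)-\omega(t))\big\ra=O(\sigma^{2/3}).
\]
Since $\omega\in\Omega_0$, the linear form $\zeta\mapsto\la q(t),\f_{l+1}(t)\chi Q\zeta\ra$ must vanish. By continuity in $t$,
\begin{equation}\label{eqn:bracket}
\la q,\f_l\chi\ra\text{ regular}\quad\Longrightarrow\quad\la q,\f_{l+1}g_j\chi\ra=0\text{ on }(0,1),\quad j=1,\dots,m.
\end{equation}

\emph{Step 3: new directions.} Let $\psi\in C^\gamma_0$ satisfy $\la q,\psi\ra=0$ on $(0,1)$, and write $\dot\psi_\tau=\partial_\tau H_\tau\psi$, which is integrable in $\tau$ by \eqref{ineq:heat}. Pair \eqref{eqn:adjoint} with $\psi$ and differentiate:
\[
0=\la\Lambda_1,\dot\psi_{1-t}\ra+\la(\ell+\Bcal^*q)(t),\psi\ra+\int_t^1\la(\ell+\Bcal^*q)(s),\dot\psi_{s-t}\ra\,\dd s.
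\]
This holds for almost every $t$, hence for every $t\in(0,1)$ by right-continuity. The first term is smooth. Both terms containing $\ell$ have bounded variation. The function $\Bcal^*q$ is bounded and locally $1/3$-H\"older on $(0,1)$, so its contribution to the integral is regular by Lemma \ref{lem:gain}. Finally, $\Bcal^*q-aq$ is locally $2/3$-H\"older. The only remaining term is $\la q,\f_1\psi\ra$, which is therefore regular.

Applying \eqref{eqn:bracket} $p-1$ times, we obtain $\la q,g_{j_1}\cdots g_{j_{p-1}}\psi\ra=0$. By induction $q(t)$ annihilates $\Gcal$. As $q(t)\in L^1$, Lemma \ref{lem:density} gives $q(t)=0$.

Every smooth $z$ with $z(0)=0$ and compact support in space satisfies $z=\Tcal[\Bcal z+F]$ for a bounded $F$. So $\Lambda\Pi z=0$ by \eqref{eqn:duality}. These elements $\Pi z$ are dense in $\X$, and hence $\Lambda=0$.
\end{proof}

We call a real function on a Banach space \emph{tame} if it is $C^1$ and its derivative grows at most polynomially.

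\begin{lemma}\label{lem:ibp}
Let $M,\eps>0$, and let $\Omega_1\subset\Omega_0$ be compact. There is a constant $C$ such that, for $\|\y\|\le M$ and every tame $G:\X\to\rbb$, with $X=\Phi(\y,\omega)$,
\[
\|D_\y\E G(X)\|\le C\Var(G(X))^{1/2}+\E\big[(\eps+L\mathbf 1_{\omega\notin\Omega_1})\|DG(X)\|\big].
\]
\end{lemma}

\begin{proof}
By Lemma \ref{lem:block}, the vectors $D_\y\Phi(\y,\omega)\dot\y$ with $\|\y\|\le M$, $\|\dot\y\|\le1$ and $\omega\in\Omega_1$ lie in a compact set $\mathcal K$. These inputs $\y$ lie in some $\Pcal_{M'}$. The sets
\[
\{(\pi,\omega,X'):\|X'-\Acal(\pi,\omega)h\|<\eps/2\},\qquad h\text{ smooth},
\]
are open, and by Lemma \ref{lem:Hormander} they cover the compact space $\Pcal_{M'}\times\Omega_1\times\mathcal K$. So a finite set $\mathcal H$ of controls $h$ suffices. The second derivatives of $\Phi$ are bounded on bounded sets. Hence there is $\eta>0$ such that, for all $\y,\dot\y$ as above and all $\omega'\in\Omega_1$, some $h\in\mathcal H$ satisfies $\|D_\y\Phi\,\dot\y-\Acal h\|\le\eps$ throughout the ball $\|\omega-\omega'\|\le\eta$.

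Choose finitely many Lipschitz functions $\chi_i\ge0$ on $\Omega$, each supported in such a ball, with $\sum_i\chi_i\le1$ and with equality on $\Omega_1$. They do not depend on $\y$ or $\dot\y$. Given $\y$ and $\dot\y$, let $h_i\in\mathcal H$ be a control for the $i$-th ball. Then
\[
\Big\|D_\y\Phi\,\dot\y-\sum_i\chi_i\Acal h_i\Big\|\le\eps+L\mathbf 1_{\omega\notin\Omega_1}.
\]
Gaussian integration by parts in the direction $h_i$ gives
\[
\E\big[\chi_i\,DG(X)\Acal h_i\big]=\E\Big[\big(G(X)-\E G(X)\big)\Big(\chi_i\int_0^1\dot h_i\cdot\dd\omega-\partial_{h_i}\chi_i\Big)\Big].
\]
The right side is bounded in absolute value by $C\Var(G(X))^{1/2}$. Since $D_\y\E G(X)\dot\y=\E[DG(X)D_\y\Phi\,\dot\y]$, the lemma follows.
\end{proof}

\begin{lemma}\label{lem:irreducible}
For all $M,\eps>0$ we have $\inf_{\pi\in\Pcal_M}\P(\|\Phi(\pi,\omega)\|<\eps)>0$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:block} and Fatou's lemma, the probability is lower semicontinuous on the compact set $\Pcal_M$. The Wiener measure has full support. So it suffices to fix $\pi$ and find paths $\omega$ for which $\|v(1)\|+\int_0^1\|v\|$ is arbitrarily small.

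Let $F$ be the bracket in \eqref{eqn:pi}. Then
\begin{equation}\label{ineq:drift}
\|F(t)+a_0v(t)^p\|\le C(1+\|v(t)\|)^{p-1},
\end{equation}
where $C$ depends only on $M$ and on a bound for $\int_0^t\|v\|$. If $\omega$ is held constant after time $t$, a continuity argument gives
\begin{equation}\label{eqn:frozen}
v(t+s)=H_sv(t)+O(s),\qquad0\le s\le s_0,
\end{equation}
with $s_0$ and the constant depending only on $M$ and on bounds for $\|v(t)\|$ and $\int_0^t\|v\|$.

Call $\psi\in E$ \emph{attainable} if, for all $t_0\in(0,1)$ and $\eps>0$, every path on $[0,t_0]$ can be extended to an interval $[0,t_1]$ with $t_1<\min\{1,t_0+\eps\}$ so that
\[
\|v(t_1)-v(t_0)-\psi\|<\eps\qquad\text{and}\qquad\int_{t_0}^{t_1}\|v\|\,\dd t<\eps.
\]
Sums and uniform limits of attainable functions are attainable. Each $Q\zeta$ is attainable: let $\omega$ increase linearly by $\zeta$ in a short time, and use \eqref{ineq:drift}.

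Suppose that $\psi\in C_0^\gamma$ and that all multiples of $\psi$ are attainable. For large $\lambda$, first attain $\lambda\psi$ with accuracy $\eps<1$, ending at time $t_1$. Then hold $\omega$ constant for the time $\lambda^{-p}$, and put $z(s)=v(t_1+s)-\lambda\psi$. As long as $\|z\|\le\|v(t_0)\|+a_0\|\psi\|^p+2$, \eqref{ineq:drift} yields
\[
z(s)=H_sz(0)+\lambda(H_s\psi-\psi)-a_0\lambda^p\int_0^sH_{s'}\psi^p\,\dd s'+O(\lambda^{-1}).
\]
By \eqref{ineq:heat} the second term is $O(\lambda^{1-p\gamma/2})$, which tends to zero because $p\gamma>2$. So the bound on $z$ persists up to $s=\lambda^{-p}$, and $z(\lambda^{-p})$ is within $\eps+o(1)$ of $v(t_0)-a_0\psi^p$. The integral of $\|v\|$ over this period is $O(\lambda^{1-p})$. After attaining $-\lambda\psi$, we conclude that $-a_0\psi^p$ is attainable. Since $p$ is odd, so is every multiple of $\psi^p$. By polarization and induction, every element of $\overline\Gcal$ is attainable.

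Now let $\psi\in E$, and let $\psi_n\in\overline\Gcal$ be bounded and converge to $\psi$ almost everywhere. Then $H_s\psi_n\to H_s\psi$ in $E$ for each $s>0$. Choose $s$ small and then $n$ large, attain $\psi_n$, and hold $\omega$ constant for the time $s$. By \eqref{eqn:frozen}, $\psi$ is attainable.

Finally let $\eps<1/4$. By \eqref{eqn:frozen} there is $N$ such that, if $\|v(t)\|\le\eps$ and $\int_0^t\|v\|\le1$, holding $\omega$ constant keeps $\|v\|\le2\eps$ for the time $1/N$. At a very small positive time, and then at each time $i/N<1$, attain the negative of the current value of $v$ with accuracy $\eps/N$. Hold $\omega$ constant otherwise. Then $\|v(1)\|\le2\eps$ and $\int_0^1\|v\|\le4\eps$.
\end{proof}

\section{Uniqueness of statistically steady states}\label{sec:unique}

Let $F$ be tame on $\Scal$. By Lemma \ref{lem:block}, so is $P_nF$. Write $\partial_j$ for the derivative with respect to $y_j$. Given a starting point $y$ and a horizon $n$, define
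\[
\sigma_j=\begin{cases}\mathbf 1_\Dcal(Y^j)\Var\big(P_{n-j-1}F(Y^{j+1})\,\big|\,\Fcal_j\big)^{1/2},&j<n,\\ \|\partial_{j-n}F(Y^n)\|,&j\ge n,\end{cases}\qquad s_j=(\E_y\sigma_j^2)^{1/2}.
\]
For $j<n$, $s_j$ is bounded by the $L^2$ norm of an increment of the martingale $P_{n-j}F(Y^j)$.

\begin{lemma}\label{lem:gradient}
For every sufficiently large $R$ there is a constant $C$ such that
\[
\|\partial_jP_nF(y)\|\le CV(y)^{1/4}\sum_{i\ge0}\varrho_is_{j+i}
\]
for all tame $F$, all $n,j\ge0$ and all $y$ with $\Psi(y)<\infty$.
\end{lemma}

\begin{proof}
Fix $C_2\ge1$ with $\|\Rcal_{i-1}\|\le C_2\varrho_i$ and $\varrho*\varrho\le C_2\varrho$. Choose $\eps\in(0,1/2)$ with $(1+2L)C_2^2\eps\le1/2$, and a compact set $\Omega_1\subset\Omega_0$ with $\P(\Omega_1)\ge1-\eps^4$. Let $R$ be large enough for Lemma \ref{lem:Lyapunov} with this $\eps$.

Put $\phi_j=\|\partial_0P_{n-j}F(Y^j)\|$ for $j<n$, and $\phi_j=\sigma_j$ for $j\ge n$. The outputs $X_1,\dots,X_j$ do not depend on $y_j$. By \eqref{form:Y}, changing $y_j$ therefore changes only the entry $Y^j_0$ of $Y^j$ and, when $j\ge n$, only the entry $Y^n_{j-n}$ of $Y^n$. Hence
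\begin{equation}\label{ineq:delay}
\|\partial_jP_nF(y)\|\le\E_y\phi_j.
\end{equation}
For $j<n$ let $G(X)=P_{n-j-1}F\big((Y^j_{i+1}+\Rcal_iX)_{i\ge0}\big)$. By \eqref{ineq:delay} and the Markov property,
\[
\|DG(X_{j+1})\|\le\sum_{i\ge0}\|\Rcal_i\|\,\E[\phi_{j+1+i}\,|\,\Fcal_{j+1}].
\]
If $Y^j\in\Dcal$, then $Y^j_0$ lies in a fixed ball and we apply Lemma \ref{lem:ibp}. Otherwise we use $\|D_\y\Phi\|\le L$. In both cases,
\[
\phi_j\le C\sigma_j+C_2\sum_{i\ge1}\varrho_i\,\E[\zeta_j\phi_{j+i}\,|\,\Fcal_j],\qquad\zeta_j=\eps+L\mathbf 1_{\omega_{j+1}\notin\Omega_1}+L\mathbf 1_{Y^j\notin\Dcal}.
\]
As $\zeta_j$ is $\Fcal_{j+1}$-measurable, we may iterate until the index reaches or passes $n$. This gives
\begin{equation}\label{ineq:paths}
\E_y\phi_j\le C\sum_{l\ge0}C_2^l\sum_{\substack{j=j_0<\dots<j_l\\ j_0,\dots,j_{l-1}<n}}\varrho_{j_1-j_0}\cdots\varrho_{j_l-j_{l-1}}\,\E_y[\zeta_{j_0}\cdots\zeta_{j_{l-1}}\sigma_{j_l}].
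\end{equation}
Expand the product of the $\zeta$'s. Each term contains the indicator that $\omega_{i+1}\notin\Omega_1$ for all $i$ in some set $J'$, and the indicator that $Y^i\notin\Dcal$ for all $i$ in some set $J$. Their $L^4$ norms are at most $\eps^{|J'|}$ and $CV(y)^{1/4}\eps^{|J|}$, the latter by \eqref{ineq:bad}. Thus
\[
\|\zeta_{j_0}\cdots\zeta_{j_{l-1}}\|_{L^2}\le CV(y)^{1/4}\big((1+2L)\eps\big)^l.
\]
The products of $\varrho$'s in \eqref{ineq:paths} with $j_l=j+i$ add up to at most $C_2^l\varrho_i$. The Cauchy--Schwarz inequality and the choice of $\eps$ complete the proof.
\end{proof}

From now on $R$ is as in Lemma \ref{lem:gradient}, and constants may depend on it. Let $\W$ be the Wasserstein distance on $\Scal$ for the metric $1\wedge\|y-y'\|$.

\begin{lemma}\label{lem:convergence}
For every $M$, $\W(P_n(y,\cdot),P_n(y',\cdot))\to0$ as $n\to\infty$, uniformly over $\Psi(y),\Psi(y')\le M$.
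\end{lemma}

\begin{proof}
Let $F$ be $C^1$ with $0\le F\le1$ and $\|DF\|\le1$. Orthogonality of martingale increments gives $\sum_{j<n}s_j^2\le1$. Since $\Scal^*=\ell^2(\Y^*)$, also $\sum_{j\ge n}s_j^2\le1$. By Lemma \ref{lem:gradient} and Young's inequality, $\|DP_nF\|\le C$ on the convex set $\Dcal$. Kantorovich duality and Lemma \ref{lem:cylinder} then yield
\begin{equation}\label{ineq:equicontinuity}
\sup_n\W(P_n(y,\cdot),P_n(y',\cdot))\le C\|y-y'\|,\qquad y,y'\in\Dcal.
\end{equation}

Fix $\eta>0$ and let $\mathcal U=\{y\in\Dcal:\|y\|\le\eta\}$. Suppose that $y\in\Dcal$ and that $\|X_i\|\le\eta'$ for $i\le N$, with $\eta'$ small. Then $Y^1,\dots,Y^N\in\Dcal$ by \eqref{ineq:queue}, and $\|Y^N_j\|\le C\bar\rho_{N+j}+C\eta'\bar\rho_j$ by \eqref{form:Y}. As $\bar\rho\in\ell^2$, we get $Y^N\in\mathcal U$ for suitable $N$ and $\eta'$. Lemma \ref{lem:irreducible} now shows that $P_N(y,\mathcal U)\ge c_\eta>0$ on $\Dcal$.

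Run independent chains from $y$ and $y'$, and let $\tau$ be the first time both are in $\mathcal U$. By \eqref{ineq:bad}, the probability that they are never in $\Dcal$ together before time $n$ is at most $CV(y)V(y')(2\eps^4)^n$. So for each $M'\ge M$ there is $n(M')$ such that $\P(\tau\le n(M'))\ge c_\eta^2/2$ for all starting points in $\{\Psi\le M'\}$. By the Markov property and \eqref{ineq:moments}, for starting points in $\{\Psi\le M\}$,
\[
\P(\tau>l\,n(M'))\le(1-c_\eta^2/2)^l+l\,C(M)/M'.
\]
Choosing first $l$ and then $M'$ large, we see that $\P(\tau>n)\to0$ uniformly. The strong Markov property at $\tau$ and \eqref{ineq:equicontinuity} bound the distance in the statement by $C\eta+\P(\tau>n)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unique}]
By Lemma \ref{lem:convergence} and \eqref{ineq:moments}, $P_n(0,\cdot)$ is a Cauchy sequence for $\W$. Its limit $\bar\nu$ does not depend on $R$, and it is invariant because the chain is Feller. By lower semicontinuity,
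\begin{equation}\label{ineq:nubar}
\int V^8\,\dd\bar\nu<\infty\quad\text{for every large }R.
\end{equation}
If $y$ comes from a history, then \eqref{ineq:input} shows that $\Psi(y)=0$ for large $R$. Hence $P_n(y,\cdot)\to\bar\nu$.

We prove uniqueness in the larger class of solutions on $\rbb$ whose law is invariant under integer shifts and which satisfy $\E\int_0^1\|u\|<\infty$. By the ergodic theorem, the past of such a solution is almost surely a history. So the associated chain $Y^n$ converges in law to $\bar\nu$. For $t_1,\dots,t_l\ge0$, the vector $(u(n+t_i))_i$ is a fixed continuous function of $Y^n$ and of the noise after time $n$, which is independent of $Y^n$. Its law does not depend on $n$, and is therefore determined by $\bar\nu$.

For existence, take a two-sided stationary version of \eqref{eqn:chain} with marginal $\bar\nu$. By \eqref{ineq:nubar} and Lemma \ref{lem:block}, the supremum of $\|v\|$ over a block has moments of all orders. Letting the initial time tend to $-\infty$ in \eqref{form:Y}, we get
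\begin{equation}\label{form:Ystat}
Y^n_j=\sum_{i\ge0}\Rcal_{i+j}X_{n-i}.
\end{equation}
So the blocks join up to a continuous process $v$ on $\rbb$, and the process $u$ defined on each block by \eqref{form:v} equals $v(t)-\int_0^\infty r(s)v(t-s)\,\dd s$. By Fubini's theorem $v(t)=u(t)+\int_0^\infty k(s)u(t-s)\,\dd s$, and so $u$ satisfies \eqref{eqn:weak}. Both $u$ and all its time translates belong to the class just considered. They therefore have the same law, and $u$ is stationary.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:GMN}]
Let $U=(u,\eta)$ be a two-sided stationary process built from an invariant measure on $\mathcal H^0_\mu$. The transport equation for $\eta$ gives $\eta(t,s)=\int_0^su(t-s')\,\dd s'$ for all $s$. So it suffices to show that $u$ is a stationary solution in our sense.

We use the control of \cite[Section 5]{GMN}. Let $\kappa\lambda_N>a_\f$, and let $\mathsf P_N$ be the projection onto $e_1,\dots,e_N$. Let $\hat u$ solve the equation with zero history and the additional force $b=-\kappa\lambda_N\mathsf P_N(\hat u-u)$. The energy estimate for $\hat u-u$ in the proof of \cite[Lemma 5.1]{GMN} uses only $\f'\le a_\f$ and holds in every dimension. It gives
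\[
\|\hat u(t)-u(t)\|_{L^2}\le Ce^{-ct}\|U(0)\|_{\mathcal H^0_\mu}\quad\text{almost surely}.
\]
In particular $\sup_t\|b(t)\|\le C\|U(0)\|_{\mathcal H^0_\mu}$. Regard $b$ as given. Lemma \ref{lem:block}, with $b$ included in $b_0$, provides a locally bounded solution with this force. It has finite energy, so it equals $\hat u$ by uniqueness of weak solutions. Lemma \ref{lem:sup} now yields $\sup_n\E\|\hat u(n)\|^{p+1}<\infty$. Since $\hat u(n)$ converges to $u(0)$ in law in $L^2$, lower semicontinuity gives $\E\|u(0)\|^{p+1}<\infty$.

Consequently $v(t)=u(t)+\int_0^\infty k(s)u(t-s)\,\dd s$ solves the stochastic heat equation on $\rbb$ with a force in $L^1_{\mathrm{loc}}(\rbb;L^\infty)$. Hence $v$ is continuous in $E$, and so is $u(t)=v(t)-\int_0^\infty r(s)v(t-s)\,\dd s$. Theorem \ref{thm:unique} applies.
\end{proof}

\section{Optimal mixing rates}\label{sec:rates}

The key estimate says that the mean response to an input decays as fast as a power-law kernel does.

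\begin{lemma}\label{lem:response}
There are an integer $T\ge1$ and a constant $C$ with the following property. Let $F$ be a $C^1$ function of $y_0$ alone, with $\|DF\|\le(1+\|y_0\|)^p$. Then, with $\tilde\varrho_i=\rho_ie^{-\delta i/T}$,
\begin{equation}\label{ineq:response}
|P_nF(y)-P_nF(y')|\le C(V(y)+V(y'))\sum_{j=0}^n\tilde\varrho_{n-j}\|y_j-y_j'\|
\end{equation}
for all $n\ge0$ and all $y,y'$ at which $\Psi$ is finite.
\end{lemma}

We first deduce the two theorems from it.

\begin{proof}[Proof of Theorem \ref{thm:mixing}]
Write $t=n+\tau$ with $0\le\tau<1$. For $F\in\Ccal$ let $F_\tau(y)=\E F(u(\tau))$, where $u$ is obtained from the input $y_0$ by \eqref{eqn:v} and \eqref{form:v}. By Lemma \ref{lem:block}, $\|DF_\tau\|\le C(1+\|y_0\|)^p$. If $y$ corresponds to $u_0$, then $\E F(u(t;u_0))=P_nF_\tau(y)$. Also $\int P_nF_\tau\,\dd\bar\nu=\int F\,\dd\nu$.

If $\delta=0$, choose $R$ in terms of $M$ so that \eqref{ineq:input} gives $\Psi(y)=0$. If $\delta>0$, fix $R$ independently of $M$; then \eqref{ineq:input} gives $\Psi(y)\le C(M)$. Put $c=\delta/T$. By \eqref{form:Ystat}, the $L^2(\bar\nu)$ norm of $\|y_j'\|$ is at most $C\bar\rho_je^{-\delta j}$. Integrating \eqref{ineq:response} against $\bar\nu(\dd y')$ and using \eqref{ineq:nubar}, we obtain
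\[
\Big|\E F(u(t;u_0))-\int F\,\dd\nu\Big|\le C(M)\sum_{j=0}^n\tilde\varrho_{n-j}\bar\rho_je^{-\delta j}\le C(M)\bar\rho_ne^{-cn}.
\]
The bound on $\W_1$ follows from Kantorovich duality and Lemma \ref{lem:cylinder}.

For \eqref{ineq:cov}, take the two-sided stationary chain. The covariance equals that of $G_0(Y^0)$ and $F_\tau(Y^n)$. Consider the martingale $M_j=P_{n-j}F_\tau(Y^j)$, $j\le n$. By \eqref{ineq:response}, \eqref{ineq:Psi-controls} and \eqref{ineq:nubar}, it converges in $L^2$ to its mean as $j\to-\infty$. Replacing $\omega_j$ by an independent copy replaces $X_j$ by some $X_j'$ and changes $Y^j_i$ by at most $C_1\varrho_i\|X_j-X_j'\|$. So \eqref{ineq:response} gives
\[
\|M_j-M_{j-1}\|_{L^2}\le C(\tilde\varrho*\varrho)_{n-j}\le C\tilde\varrho_{n-j}.
\]
The same holds for $G_0$ with $n=0$. By orthogonality of increments, the covariance is at most $C\sum_{i\ge0}\tilde\varrho_i\tilde\varrho_{n+i}\le C\tilde\varrho_n$ in absolute value.
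\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:optimal}]
Let $\psi\in E$ with $\|\psi\|\le M/2$. We compare the constant history $\psi$ with the zero history. Let $\bar u$, $\bar v$ and $\bar F$ be the differences between the two expectations of $u$, of $v$, and of the bracket in \eqref{eqn:v}. With $\bar k(t)=\int_t^\infty k$, \eqref{form:v} becomes
\begin{equation}\label{eqn:means}
\bar v=\bar u+k*\bar u+\bar k\psi,\qquad\bar u=\bar v-r*\bar v-(\bar k-r*\bar k)\psi.
\end{equation}
Apply \eqref{ineq:mixing} to the observables $u\mapsto u(x)$ and $u\mapsto\f(u(x))$. Together with \eqref{eqn:means}, this gives
\[
\|\bar u(t)\|+\|\bar v(t)\|+\|\bar F(t)\|\le C(1+t)^{1-\alpha},
\]
with $C$ depending on $M$ but not on $\psi$. For $t\ge1$ we have $\bar v(t)=H_1\bar v(t-1)+\int_0^1H_s\bar F(t-s)\,\dd s$. Since $\|H_s\psi\|_{L^1}$ is nonincreasing in $s$,
\[
|\la\bar v(t),\psi\ra|\le C\eta(\psi)t^{1-\alpha},\qquad\eta(\psi)=\int_0^1\|H_s\psi\|_{L^1}\,\dd s.
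\]
Splitting $r*\bar k$ at $t/2$ and using $|k|+|r|\le C(1+t)^{-\alpha}$, we find $\bar k-r*\bar k=c_*\bar k+o(t^{1-\alpha})$. Here $c_*=1-\int_0^\infty r=(1+\int_0^\infty k)^{-1}>0$. The second identity in \eqref{eqn:means} now yields
\[
|\la\bar u(t),\psi\ra|\ge c_*|\bar k(t)|\,\|\psi\|_{L^2}^2-C\eta(\psi)t^{1-\alpha}-o(t^{1-\alpha}).
\]
Take $\psi=\chi(x)\cos(Nx_1)$ with a fixed nonzero $\chi\in C_c^\infty(\domain)$, $\|\chi\|\le M/2$. As $N\to\infty$, $\eta(\psi)\to0$ while $\|\psi\|_{L^2}$ stays bounded below. For a large $N$ we get $|\la\bar u(t),\psi\ra|\ge ct^{1-\alpha}$ for all large $t$. The observable $\la\cdot,\psi\ra$ is Lipschitz, so at each such time one of the two laws is at distance at least $ct^{1-\alpha}$ from $\nu$.
\end{proof}

It remains to prove the response estimate.

\begin{proof}[Proof of Lemma \ref{lem:response}]
In this proof, constants do not depend on $T$ until $T$ is fixed. For $N\ge1$ let
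\[
\vartheta(N)=\sup_{y\in\Dcal}\Var_y\big(P_{N-T\wedge N}F(Y^{T\wedge N})\big)^{1/2}.
\]
This measures the part of the variance of $F(Y^N)$ that is produced in the first $T$ steps. By \eqref{ineq:moments}, $\vartheta(N)\le C$. Set $\Theta_0=1$ and $\Theta_l=\max\{\vartheta(N):(l-1)T<N\le lT\}$ for $l\ge1$.

\emph{Step 1: variances bound gradients.} For a horizon $n$ and $l\ge0$, let
\[
J_l=\{j\ge0:(l-1)T<n-j\le lT\}.
\]
Let $l\ge1$, and let $\tau$ be the first $j\in J_l$ with $Y^j\in\Dcal$. The variables $\sigma_j$, $j\in J_l$, vanish before $\tau$, and at most $T$ of them remain from time $\tau$ on. The strong Markov property at $\tau$ and orthogonality of increments give $\sum_{j\in J_l}s_j^2\le\Theta_l^2$. For $l=0$ we have $s_n^2\le CV(y)$ by \eqref{ineq:moments}, and $s_j=0$ for $j>n$.

If $j\in J_l$ and $j+i\in J_{l-l'}$, then $|i-l'T|<T$. The sum of $\varrho_i$ over such $i\ge0$ is at most $C\varrho_{l'}$. Lemma \ref{lem:gradient} and Young's inequality therefore give
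\begin{equation}\label{ineq:block-gradient}
\Big(\sum_{j\in J_l}\|\partial_jP_nF(y)\|^2\Big)^{1/2}\le CV(y)(\varrho*\Theta)_l.
\end{equation}
Moreover, $\partial_jP_nF=0$ for $j>n$.

\emph{Step 2: gradients bound variances.} Let $l\ge3$, $(l-1)T<N\le lT$, $n=N-2T$ and $y\in\Dcal$. Let $Y^T$ and $\tilde Y^T$ be independent, with law $P_T(y,\cdot)$. Given them, let $(z,z')$ be an optimal coupling of $P_T(Y^T,\cdot)$ and $P_T(\tilde Y^T,\cdot)$ for $\W$; such couplings can be chosen measurably \cite[Corollary 5.22]{Vil}. Both $z$ and $z'$ have law $P_{2T}(y,\cdot)$. By Jensen's inequality,
\begin{equation}\label{ineq:variance}
\Var_y\big(P_{N-T}F(Y^T)\big)=\tfrac12\E\big|P_{N-T}F(Y^T)-P_{N-T}F(\tilde Y^T)\big|^2\le\E|P_nF(z)-P_nF(z')|^2.
\end{equation}

We have two bounds on $z-z'$. First, Lemma \ref{lem:convergence} and \eqref{ineq:moments} show that $\E[1\wedge\|z-z'\|]\to0$ as $T\to\infty$, uniformly in $y\in\Dcal$. All moments of $\|z\|$ and $\|z'\|$ are bounded, so
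\[
\eta_T:=\sup_{y\in\Dcal}\big(\E\|z-z'\|^4\big)^{1/4}\to0.
\]
Second, let $\Sigma(z)=\sup_j\|z_j-y_{2T+j}\|/\varrho_j$. By \eqref{form:Y}, $\Sigma(Y^{2T})\le C_1\sum_{i\le2T}\|X_i\|$. So $\Sigma:=\Sigma(z)+\Sigma(z')$ has $L^4$ norm at most $CT$, and $\|z_j-z_j'\|\le\varrho_j\Sigma$.

The windows $J_{l-2-i}$, $0\le i\le l-2$, cover $\{0,\dots,n\}$. Each has at most $T$ elements, and every $j\in J_{l-2-i}$ exceeds $(i-1)T$. For $i\le1$ we use the full norm $\|z-z'\|$. For $i\ge2$ we use $\sqrt T\varrho_{(i-1)T}\le CT^{1/2-\alpha}\varrho_i$. In both cases,
\[
\Big(\sum_{j\in J_{l-2-i}}\|z_j-z_j'\|^2\Big)^{1/2}\le C\varrho_i\big(\|z-z'\|+T^{1/2-\alpha}\Sigma\big).
\]
Since $V$ is convex, we may integrate \eqref{ineq:block-gradient} along the segment from $z$ to $z'$. With $\varrho*\varrho\le C\varrho$ this gives
\[
|P_nF(z)-P_nF(z')|\le C(V(z)+V(z'))\big(\|z-z'\|+T^{1/2-\alpha}\Sigma\big)(\varrho*\Theta)_{l-2}.
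\]
By \eqref{ineq:variance}, H\"older's inequality and \eqref{ineq:moments}, we arrive at the renewal inequality
\begin{equation}\label{ineq:renewal}
\Theta_l\le C\big(\eta_T+T^{3/2-\alpha}\big)(\varrho*\Theta)_{l-2},\qquad l\ge3.
\end{equation}

\emph{Step 3: conclusion.} We have $(\varrho*\varrho)_{l-2}\le C\varrho_l$, and $\Theta_0,\Theta_1,\Theta_2\le C$. Since $\alpha>3/2$, the prefactor in \eqref{ineq:renewal} tends to zero as $T\to\infty$. For a sufficiently large $T$, which we now fix, induction on $l$ gives $\Theta_l\le C\varrho_l$. Then \eqref{ineq:block-gradient} yields $\|\partial_jP_nF(y)\|\le CV(y)\tilde\varrho_{n-j}$ for $j\le n$. Integrating along the segment from $y$ to $y'$ proves \eqref{ineq:response}.
\end{proof}

\appendix

\section{Well-posedness}\label{sec:well-posed}

\begin{lemma}\label{lem:comparison}
Let $z=Hz_0+\Tcal F$ on $[0,T]$, where $z_0\in L^\infty$ and $\int_0^T\|F\|^2<\infty$. Let $\bb\in H^1(0,T)$ be nonnegative with $\bb(0)\ge\|z_0\|$. If $F\sgn z\le\bb'$ almost everywhere on $\{|z|>\bb\}$, then $|z|\le\bb$.
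\end{lemma}

\begin{proof}
Testing the heat equation with $(\pm z-\bb)^+\in L^2(0,T;H_0^1)$ shows that $\|(\pm z-\bb)^+\|_{L^2}$ is nonincreasing. It vanishes at $t=0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:block}]
1. The contraction principle gives a unique bounded local solution, which continues as long as it stays bounded. Let $\bb(t)=C'(1+\|\omega\|+\int_0^t\|v\|)$ with $C'=C'(M)$ large. Wherever $|v-\Gamma_\omega|>\bb$, the bracket in \eqref{eqn:pi} has the sign opposite to $v-\Gamma_\omega$. Lemma \ref{lem:comparison} gives $|v-\Gamma_\omega|\le\bb$, and Gronwall's inequality gives the bound.

2. The right side of \eqref{eqn:v} is polynomial in $(v,\y,\omega)$. Since $\|\Tcal\Bcal z(t)\|\le C\int_0^t\|z\|$, the operator $I-\Tcal\Bcal$ is invertible, with a bound depending only on $\sup|a|$. The implicit function theorem gives smoothness and the bounds on bounded sets.

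Let $z$ be the derivative of $v$ in a direction $(\dot v_0,\dot f)$ of norm at most one. Then
\[
z=H\dot v_0+\Tcal F,\qquad F=a(z-\chi)+\chi',\qquad\chi=r*z+\dot f,
\]
and $a=\f'(u)\le a_\f$. Let $Z(t)=\sup_{s\le t}\|z(s)\|$ and $\bb(t)=1+C'\int_0^t(1+Z)$, with $C'$ large in terms of $r$ and $a_\f$ only. Then $\bb\ge\|\chi\|$. Where $|z|>\bb$ we have $0<(z-\chi)\sgn z\le2Z$, so $F\sgn z\le2a_\f Z+\|\chi'\|\le\bb'$. Lemma \ref{lem:comparison} gives $Z\le\bb$, and Gronwall's inequality bounds $Z$ independently of $(\y,\omega)$.

3. With $z$ as above, $\Pi z=(H_1\dot v_0,\Tcal\dot v_0)+\Pi\Tcal F$, where $\dot v_0$ is viewed as constant in time. The function $F$ stays bounded, and $H_1$ and $\Tcal$ are compact.

4. Let $(\pi^n,\omega^n)\to(\pi,\omega)$, with solutions $v^n$. The functions $v^n-Hv_0^n$ are precompact in $C([0,1];E)$, and $H_tv_0^n\to H_tv_0$ in $E$ for $t>0$. So along a subsequence $v^n(t)$ converges in $E$ for each $t>0$, boundedly. The brackets in \eqref{eqn:pi} then converge weak-$*$, and the limit is the solution for $(\pi,\omega)$. Hence $\Pi v^n\to\Pi v$, and the coefficients $a^n$ converge weak-$*$ to $a$. The same argument applies to $z^n=\Tcal[\Bcal^nz^n+Q\dot h]$.
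\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:well-posed}]
By \eqref{form:v}, solutions of \eqref{eqn:weak} correspond bijectively to continuous solutions of \eqref{eqn:v}. Apply Lemma \ref{lem:block} on successive unit intervals, as in \eqref{eqn:chain}.
\end{proof}

\section{Auxiliary results}\label{sec:aux}

\begin{lemma}\label{lem:resolvent}
The resolvent $r$ is $C^2$ and satisfies \eqref{ineq:coercive}. It obeys the bound in \textup{(K1)}, with $\delta$ replaced by a smaller positive number if $\delta>0$.
\end{lemma}

\begin{proof}
Let $\hat k$ be the Laplace transform of $k$. By (K2) and the Riemann--Lebesgue lemma, $\operatorname{Re}(1+\hat k)\ge c>0$ on the imaginary axis, hence on the closed right half-plane. The Paley--Wiener theorem \cite[Chapter 2, Theorem 4.1]{GLS} states that the resolvent of $k\in L^1$ is integrable if $1+\hat k$ has no zero there. So $r\in L^1$, and $r=k-k*r$ is bounded. Since $1-\hat r=(1+\hat k)^{-1}$ has real part bounded below by a positive constant, Plancherel's theorem gives \eqref{ineq:coercive}.

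Suppose that $\delta=0$. The identity $\hat r'=\hat k'(1-\hat r)^2$ means that $tr=tk-r_2*(tk)$, where $r_2=2r-r*r\in L^1$. If $r=O(t^{-s})$ for some $s\in[0,\alpha]$, then $r_2=O(t^{-s})$. Splitting the convolution at $t/2$ gives $tr=O(t^{1-\alpha}+t^{1/2-s})$. So $s$ can be replaced by $\min\{\alpha,s+1/2\}$. Starting from $s=0$, we reach $s=\alpha$. The bounds on the derivatives follow from
\[
r'=k'-k(0)r-k'*r,\qquad r''=k''-k(0)r'-k'(0)r-k''*r.
\]
If $\delta>0$, apply this to $e^{\delta't}k$. For small $\delta'>0$ this kernel satisfies the same assumptions, and its resolvent is $e^{\delta't}r$.
\end{proof}

\begin{lemma}\label{lem:gain}
Let $\psi\in C_0^\gamma$ and $\dot\psi_\tau=\partial_\tau H_\tau\psi$. Let $G$ be a bounded measurable function on $\rbb$ with values in $\rbb$ or $E^*$. Suppose that $\|G(s)-G(t)\|\le N|s-t|^{1/3}$ for some $t$ and all $s$. Then the functions $s\mapsto\int_0^\infty G(s\pm\tau)\dot\psi_\tau\,\dd\tau$ change by at most $C(\psi)N|\sigma|^{2/3}$ between $t$ and $t+\sigma$.
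\end{lemma}

\begin{proof}
Subtracting a constant, we may assume that $G(t)=0$. Set $\dot\psi_\tau=0$ for $\tau<0$. The change is at most $N\int_\rbb|\tau|^{1/3}\|\dot\psi_{\tau\mp\sigma}-\dot\psi_\tau\|\,\dd\tau$. By \eqref{ineq:heat}, $\|\dot\psi_\tau\|\le C\tau^{-2/3}$ and $\|\partial_\tau\dot\psi_\tau\|\le C\tau^{-5/3}$. Use the first bound for $|\tau|\le2|\sigma|$ and the second elsewhere.
\end{proof}

\begin{lemma}\label{lem:density}
Every $\psi\in E$ is the almost everywhere limit of a sequence in $\overline\Gcal$ bounded by $\|\psi\|$.
\end{lemma}

\begin{proof}
The monomials of degree $p-1$ separate the points of $\rbb^m/\{\pm1\}$. By the Stone--Weierstrass theorem, the unital algebra they generate is dense in the even continuous functions on any ball centered at $0$. Odd polynomials are sums of coordinates times even polynomials. Hence $\Xi\circ g\in\overline\Gcal$ for every odd continuous $\Xi$.

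Let $\domain_n\subset\domain_0$ be increasing compact sets whose union has full measure. By (Q), $g$ maps $\domain_n$ homeomorphically onto a compact set that is disjoint from $-g(\domain_n)$. Define $\Xi_n(\pm g(x))=\pm\psi(x)$ for $x\in\domain_n$. Extend $\Xi_n$ continuously with the same bound, and take its odd part. Then $\Xi_n\circ g=\psi$ on $\domain_n$.
\end{proof}

\begin{lemma}\label{lem:cylinder}
On a separable Banach space, every $1$-Lipschitz function $F$ is a pointwise limit of smooth $1$-Lipschitz functions. If $0\le F\le1$, they can be taken with values in $[0,1]$.
\end{lemma}

\begin{proof}
Let $(x_i)$ be dense. For each $n$, take finitely many unit functionals $\ell_j$ that norm all differences of $x_1,\dots,x_n$. The function $\min_{i\le n}(F(x_i)+\max_j|\ell_j(x-x_i)|)$ is $1$-Lipschitz and equals $F$ at these points. Truncate it at $1$ if required, and mollify it in the variables $\ell_j(x)$.
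\end{proof}

\begin{lemma}\label{lem:examples}
Assumption \textup{(Q)} holds in each of the following cases.
\begin{enumerate}[1.]
\item $g=(e_1,x_1e_1,\dots,x_de_1)$.
\item The span of the profiles $g_j\in C_0^\gamma$ contains $e_1,\dots,e_N$, where $N$ depends only on $\domain$.
\item $m=1$, and $g$ lies in a certain dense $G_\delta$ subset of the closure in $C_0^\gamma$ of the compactly supported Lipschitz functions.
\end{enumerate}
\end{lemma}

\begin{proof}
1. This is immediate from $e_1>0$.

2. As $e_1>0$, it suffices to make $(e_1,\dots,e_N)$ injective on $\domain$. By Hopf's lemma there is a smooth vector field $\zeta$ equal to $-\nabla e_1/|\nabla e_1|^2$ near $\partial\domain$. Let $\Xi(x)=x+h(e_1(x))\zeta(x)$, where $h$ is smooth, $h(s)=s$ near $0$, and $\sup|h|$ is small. Then
\[
|x-x'|\le C\big(|\Xi(x)-\Xi(x')|+|e_1(x)-e_1(x')|\big),
\]
and this inequality survives small Lipschitz perturbations of $\Xi$. The functions $\psi_i=e_1\Xi_i$ satisfy $\psi_i=\Delta\psi_i=0$ on $\partial\domain$. Thus $H_t\Delta\psi_i\to\Delta\psi_i$ in $C^{1/2}$, and Schauder estimates give $H_t\psi_i\to\psi_i$ in $C^2(\overline\domain)$ as $t\to0$. So $\psi_i$ can be approximated in $C^2$ by finite combinations $\tilde\psi_i$ of eigenfunctions. Division by $e_1$ is bounded from $C^2(\overline\domain)\cap E$ to the Lipschitz functions. Hence $(e_1,\tilde\psi_1,\dots,\tilde\psi_d)$ is injective on $\domain$ for close enough approximations.

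3. Let $\mathcal U_n$ be the set of $g$ for which there is a compact $\domain_n\subset\domain$ with $|\domain\setminus\domain_n|<2^{-n}$, on which $g\ne0$ and on which $|g(x)|\ne|g(x')|$ whenever $|x-x'|\ge1/n$. This set is open.

To see that it is dense, let $g$ be Lipschitz with compact support. Take a cubic grid of mesh $h$, and shrink each cube by a fixed factor close to one. Let $\Xi_h$ be the continuous, coordinatewise piecewise linear map that collapses each shrunken cube to its center. Its Lipschitz constant does not depend on $h$, and $|\Xi_h(x)-x|\le Ch$. Hence $g\circ\Xi_h\to g$ in $C^\gamma$ as $h\to0$. This function is constant on each shrunken cube. Adding small bumps makes the absolute values of these constants distinct and nonzero for the cubes inside $\domain$. For small $h$ the result lies in $\mathcal U_n$.

By Baire's theorem $\bigcap_n\mathcal U_n$ is dense. Its elements satisfy (Q) with $\domain_0=\liminf_n\domain_n$.
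\end{proof}

\end{document}
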